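\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exs}[equation]{Examples}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent{\bf(\theequation)\quad #1.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\ut}{\mathfrak u}
\newcommand{\ah}{\mathfrak a}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Ab}{\mathfrak{Ab}}
\newcommand{\MM}{\mathcal M}
\newcommand{\ca}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\HW}{\widehat W}
\newcommand{\HP}{\widehat\Pi}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\ap}{\alpha}
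\newcommand{\esi}{\varepsilon}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}

\begin{document}
\title{Long Abelian ideals and Abelian normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a complex simple Lie algebra $\g$ of rank $n$, and write $\be=\mathfrak t\oplus\ut$ for a Borel subalgebra, split into a Cartan subalgebra and the nilradical. By a theorem of Peterson, $\be$ has $2^n$ Abelian ideals \cite{Ko2,CP1}. For $\g$ with two root lengths, Panyushev \cite{P2} proved that exactly $d^a$ of them are \emph{long}, i.e., involve long roots only. Here $d$ is the ratio of the squared root lengths and $a$ is the number of long simple roots. He also matched the long ideals with the Borel-stable commutative subalgebras in the little adjoint module of the dual Lie algebra. His question about arbitrary $\ZZ_2$-gradings was answered by Cellini, M\"oseneder Frajria and Papi \cite{CMP}.

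All these results concern $\mathfrak t$-stable subspaces. In this paper we drop that hypothesis and consider the following problems:
{\it
\begin{itemize}
\item enumerate the Abelian normal subgroups, and in particular the long ones, in a Sylow $p$-subgroup $U$ of a Chevalley group over a field\/ $\FF_q$ of characteristic $p$;
\item for an arbitrary grading, describe the commutative subalgebras in degree one that are stable under a maximal nilpotent subalgebra $\ut_0$ in degree zero.
\end{itemize}}

Let $\HP$ be the extended Dynkin diagram and $\HP_l$ its set of long nodes. Call $E\subset\HP$ \emph{admissible} if its nodes are pairwise non-adjacent and it omits some node with an odd mark. Let $G_i$ be the number of additive subgroups of $\FF_q^{\,i}$, and set $b_j=\sum_i\binom ji(-2)^{j-i}G_i$. We prove that, for every $q$, the number of long Abelian normal subgroups of $U$ is
\[
 d^a\sum_{E\subset\HP_l\ \text{admissible}}\Bigl(\frac{d-1}{2d}\Bigr)^{\#E}b_{\#E}\,.
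\]
The term $E=\varnothing$ is Panyushev's number. For prime $q$ the sum is a polynomial in $q$, whose value at $q=1$ is $d^a$. For odd $q$, the number of all Abelian normal subgroups is
\[
 2^n\sum_{E\subset\HP\ \text{admissible}}4^{-\#E}\,b_{\#E}
\]
plus an explicit term for each edge joining two long simple roots (Theorem~\ref{odd}). The one exception, $\GR G2$ with $p=3$, is treated separately. For even $q$ and one root length, further subgroups appear, and Theorem~\ref{even} counts them as well. Thus the first problem is solved for all finite Chevalley groups except those with two root lengths in characteristic $2$. For these we count only the long subgroups.

In Section~\ref{graded} we solve the second problem over $\CC$, for gradings of any order and more generally for Kac--Moody algebras. It follows that Panyushev's duality also holds without the torus.

The \emph{maximal} Abelian normal subgroups of $U$ were described, type by type, by Levchuk and Suleimanova \cite{LS}. The use of the minimal roots (``corners'') of a normal subgroup comes from the work of Levchuk's school; see also \cite{LLHT}, where all ideals of $\ut$ are counted in type $\mathbf A$. The distribution of the number of generators of an Abelian ideal was computed case by case in \cite{P4}. The pairs of roots attached to edges in Section~\ref{edges} are the glorious pairs of \cite{P6}.

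\section{Notation and preliminary results}

\subs{Roots}
We write $\Delta\supset\Delta^+\supset\Pi$ for the roots, positive roots and simple roots, $\preccurlyeq$ for the root order, $\theta$ for the highest root and $\theta_s$ for the short dominant root. The subscript $l$ means `long'; if there is one root length, all roots are long. An affine root $\mu+k\delta$ is regarded as the function $x\mapsto(\mu,x)+k$, and $k$ is its \emph{level}. We have $\HP=\Pi\cup\{\ap_0\}$ with $\ap_0=\delta-\theta$. The \emph{marks} are defined by $\delta=\sum_{\ap\in\HP}m_\ap\ap$. The affine Weyl group is $\HW=W\ltimes Q^\vee$, its fundamental alcove is $\ca$, and $P^\vee$ is the coweight lattice. For $w\in\HW$, the level of $w^{-1}\ap$ equals $\ap(w{\cdot}0)$. We put $N(w)=\{\beta>0\mid w\beta<0\}$, and call $\ap\in\HP$ a \emph{descent} of $w$ if $w^{-1}\ap<0$.

Let $e_\gamma$ be the root vectors of a Chevalley basis. For $\eta,\zeta,\sigma\in\Delta^+$ with $\eta\ne\zeta$,
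\begin{equation}\label{three}
 \eta+\sigma,\ \zeta+\sigma\in\Delta\ \text{ and }\ \zeta-\eta\notin\Delta
 \quad\Longrightarrow\quad \eta+\zeta+\sigma\in\Delta ,
\end{equation}
because $[e_{-\eta},[e_\zeta,e_{\eta+\sigma}]]=[e_\zeta,[e_{-\eta},e_{\eta+\sigma}]]\ne0$ in $\g$.

\subs{Ideals and minuscule elements}
An \emph{ideal} is an upper set $J\subset\Delta^+$. Its minimal elements are its \emph{generators}. They form a linearly independent set $\Gamma(J)$. The ideal generated by $\gamma,\gamma',\dots$ is $\langle\gamma,\gamma',\dots\rangle$. An ideal is \emph{Abelian} if no two of its roots add up to a root. An element $w\in\HW$ is \emph{minuscule} if all roots in $N(w)$ have level $1$. The rule $N(w_I)=\{\delta-\gamma\mid\gamma\in I\}$ is Peterson's bijection $I\mapsto w_I$ from the Abelian ideals onto the set $\MM$ of minuscule elements. The long ideals correspond to a subset $\MM_l$. We use the following known facts.

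\smallskip
(A) \cite[Sect.\,2]{CP1}, \cite[Thm.\,2.2]{P3}. For each ideal $J$ there is $w\in\HW$ such that the alcove $w^{-1}{\cdot}\ca$ is dominant, a positive root exceeds $1$ on it exactly when it lies in $J$, and $\gamma\in J$ is a generator exactly when $w(\delta-\gamma)\in-\HP$. For Abelian $J$ one takes $w=w_J$, and the generators correspond to the descents of $w_J$.

(B) \cite{CP1}, \cite[Sect.\,2]{P2}. We have $w\in\MM$ if and only if $w^{-1}{\cdot}\ca\subset2\ca$. If $d>1$, the part $\ca_s$ of the dominant chamber where $\theta_s<1$ lies in $2\ca$, and $w\in\MM_l$ if and only if $w^{-1}{\cdot}\ca\subset\ca_s$. Also $\#\MM=2^n$ and $\#\MM_l=d^a$.

(C) \cite{P1}, \cite[Sect.\,2]{P5}. The \emph{rootlet} $\tau(I)=w_I(2\delta-\theta)$ of a non-empty Abelian ideal is a long positive root. Each fibre $\Ab_\mu=\tau^{-1}(\mu)$, $\mu\in\Delta_l^+$, has a largest element $I(\mu)$, and $I\subset I(\mu)$ if and only if $\tau(I)\succcurlyeq\mu$. The maximal Abelian ideals are the $I(\ap)$, $\ap\in\Pi_l$. The rootlet of $I\cap I'$ is the least long root above $\tau(I)$ and $\tau(I')$.

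(D) \cite{Su,CP2}, \cite[Sect.\,3]{P5}. Let $\HW_\mu$ and $W_\mu$ be generated by the reflections in the nodes of $\HP$, respectively $\Pi$, that are orthogonal to $\mu$. The elements $w_I$, $I\in\Ab_\mu$, are the products $uw_\mu$, where $u$ runs over the minimal length representatives of $\HW_\mu/W_\mu$. Here $w_\mu$ corresponds to the smallest element of $\Ab_\mu$, and $w_\mu{\cdot}0=\mu^\vee$.

\subs{The group $U$}
Let $K$ be a field; whenever we count, $K=\FF_q$. Let $U$ be the maximal unipotent subgroup of a Chevalley group of type $\Delta$ over $K$, and $\ut_K$ its Lie algebra. Fix an ordering of $\Delta^+$ and write each $g\in U$ as $\prod x_\gamma(g_\gamma)$. For an ideal $J$, the product $U_J$ of the root subgroups $U_\gamma$, $\gamma\in J$, is normal. A subgroup is \emph{long} if it lies in the product of the long root subgroups. The \emph{leading roots} of $g$ are the minimal elements of $\{\gamma\mid g_\gamma\ne0\}$. The set of leading roots of the elements of a subgroup $H$ is denoted by $J(H)$.

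An additive subgroup of $K^j$ is \emph{full} if no coordinate vanishes on it. By inclusion--exclusion there are $f_j=\sum_i\binom ji(-1)^{j-i}G_i$ full subgroups, and $b_j$ of them contain no coordinate axis. Thus $f_k=\sum_j\binom kjb_j$.

\section{Long Abelian normal subgroups}

\begin{lem}\label{core}
Let $H$ be a normal subgroup of $U$ and $J=J(H)$. Suppose that $[e_\eta,e_\sigma]\ne0$ in $\ut_K$ whenever $\eta\in J$, $\sigma\in\Pi$ and $\eta+\sigma\in\Delta$. Then

{\rm(i)} $J$ is an ideal, and hence $H\subset U_J$;

{\rm(ii)} if $I\subset J$ is an ideal with $(I+J)\cap\Delta=\varnothing$, then $U_{I\setminus\Gamma(J)}\subset H$.
\end{lem}
\begin{proof}
Let $\eta$ be a leading root of $g\in H$, and let $\xi=\eta+\sigma$ be a root, with $\sigma\in\Pi$. Suppose an ideal $Z\not\ni\xi$ contains all roots $\succ\xi$ and all roots $\zeta+\sigma$ with $\zeta\ne\eta$, $g_\zeta\ne0$. Modulo $U_Z$, the group $U_\xi$ is central and $U_\sigma$ commutes with all factors of $g$ but $x_\eta(g_\eta)$. Therefore
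\begin{equation}\label{comm}
 [g,x_\sigma(t)]\equiv x_\xi(cg_\eta t)\pmod{U_Z},\qquad\text{with } c\ne0 .
\end{equation}

(i) Take $Z=\{\nu\mid\nu\not\preccurlyeq\xi\}$. Then \eqref{comm} gives $\xi\in J$.

(ii) Any $\xi\in I\setminus\Gamma(J)$ has the above form. Let $\zeta\ne\eta$, $g_\zeta\ne0$ and $\zeta+\sigma\in\Delta$. Since $\xi+\zeta$ is not a root, $\zeta-\eta$ is a root by \eqref{three}. It is positive, as $\eta$ is leading. So we may take $Z=\{\nu\mid\nu\succ\xi\}$, and $U_\xi\subset H$ follows by descending induction.
\end{proof}

For an Abelian ideal $I$, the group $U_I$ is Abelian and $U$ acts trivially on $U_I/U_{I\setminus\Gamma(I)}=K^{\Gamma(I)}$. Hence the preimage $H(I,L)$ of a full subgroup $L\subset K^{\Gamma(I)}$ is an Abelian normal subgroup. It determines $I$ and $L$.

\begin{prop}\label{longclass}
Let $d>1$ and let $K$ be any field. The long normal subgroups of $U$ are precisely the $H(I,L)$ with $I$ a long Abelian ideal. In particular, they are all Abelian.
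\end{prop}
\begin{proof}
If $\eta$ is long and $\eta+\sigma\in\Delta$, then $\eta-\sigma\notin\Delta$, so $[e_\eta,e_\sigma]=\pm e_{\eta+\sigma}$. Thus Lemma~\ref{core} applies to a long normal subgroup $H$ in any characteristic. The ideal $J(H)$ does not contain $\theta_s$, so its alcove from (A) lies in $\ca_s\subset2\ca$. No root exceeds $2$ there, hence $J(H)$ is Abelian. Now use Lemma~\ref{core}(ii) with $I=J(H)$.
\end{proof}

To count these subgroups we need the number of generators of Abelian ideals.

\begin{prop}\label{moments}
Let $(\MM',\Pi',c)$ be either $(\MM,\HP,2)$ or, for $d>1$, $(\MM_l,\HP_l,d)$. Then
\[
 \sum_{w_I\in\MM'}\binom{\#\Gamma(I)}{j}=\#\MM'\cdot\Bigl(\frac{c-1}{2c}\Bigr)^j\cdot
 \#\{E\subset\Pi'\text{ admissible},\ \#E=j\}.
\]
\end{prop}
\begin{proof}
The simplices $2\ca$ and $\ca_s$ are the fundamental alcoves of the root systems $\frac12\Delta$ and $(\Delta\setminus\Delta_l)\cup\frac1d\Delta_l$. Let $W'=W\ltimes\Lambda\subset\HW$ be the affine Weyl group of the relevant one. By (B), $\MM'$ is a set of representatives for $\HW/W'$, so the points $w{\cdot}0$, $w\in\MM'$, represent $Q^\vee/\Lambda$. For $w\in\MM'$ and $\ap\in\HP$, we have $s_\ap w\in\MM'$ exactly when the hyperplane $w^{-1}\ap=0$ is not a mirror of $W'$. This means that $\ap\in\Pi'$ and $c\nmid\ap(w{\cdot}0)$.

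For $x\in P^\vee$, let $\phi(x)$ be the number of sets $E$ of $j$ pairwise orthogonal nodes of $\Pi'$ with $c\nmid\ap(x)$ for all $\ap\in E$. If $E$ is counted by $\phi(w{\cdot}0)$, it is also counted at each element of the coset $\langle s_\ap\mid\ap\in E\rangle w$. This coset lies in $\MM'$, and exactly one of its $2^j$ elements has all of $E$ as descents. The descents of a minuscule element are pairwise orthogonal, since the generators of an Abelian ideal are. Hence the required sum is $2^{-j}\sum_{w\in\MM'}\phi(w{\cdot}0)$.

As $\phi$ is $\Lambda$-periodic, it remains to find its mean over $Q^\vee$. The stabiliser of $\ca$ in $W\ltimes P^\vee$ preserves $\phi$ and permutes the cosets of $Q^\vee$ in $P^\vee$ transitively. So we may average over $P^\vee$ instead. There the residues $y_\ap=\ap(x)\bmod c$ are equidistributed on the hyperplane $\sum m_\ap y_\ap=1$. If some node outside $E$ has mark prime to $c$, then $E$ contributes $(1-1/c)^j$ to the mean.

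For $c=3$ this is always so, because the two long nodes of the extended diagram of $\GR G2$ are adjacent and have marks $1,2$. Every $E$ is then admissible, as the short node has mark $3$. For $c=2$ the condition is admissibility. If $E$ contains all nodes with odd marks, then $\Delta$ is not of type $\mathbf A$, so the Coxeter number $\sum m_\ap$ is even. Then $y_\ap=1$ on $E$ would give $\sum m_\ap y_\ap=0$, so $E$ contributes nothing.
\end{proof}

\begin{thm}\label{long}
Let $d>1$. For every $q$, the number of long Abelian normal subgroups of $U$ is
\[
 d^a\sum_{E\subset\HP_l\ \mathrm{admissible}}\Bigl(\frac{d-1}{2d}\Bigr)^{\#E}b_{\#E}\,.
\]
\end{thm}
\begin{proof}
By Proposition~\ref{longclass}, the number is $\sum_{w_I\in\MM_l}f_{\#\Gamma(I)}$. Substitute $f_k=\sum_j\binom kjb_j$ and apply Proposition~\ref{moments}.
\end{proof}

The largest long ideal is $\{\esi_i+\esi_k\}$ for $\GR Bn$ and a chain in the other cases \cite{P2}. Counting its antichains gives the following form of the answer.

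\begin{cor}
The number of long Abelian normal subgroups is $\sum_j\binom n{2j}f_j$ for $\GR Bn$; \ $1+f_1$ for $\GR Cn$; \ $1+3f_1$ for $\GR F4$; \ $1+2f_1$ for $\GR G2$.
\end{cor}

\section{Abelian normal subgroups and edges of the Dynkin diagram}\label{edges}

In this section we assume that no non-zero structure constant vanishes in $K$. This excludes characteristic $2$ when $d>1$, and characteristic $3$ for $\GR G2$. Let $H$ be an Abelian normal subgroup and $J=J(H)$.

Two incomparable roots $\gamma,\gamma'$ \emph{clash} if $\langle\gamma,\gamma'\rangle$ is not Abelian. They are \emph{linked} by $\sigma\in\Pi$ if $\gamma+\sigma$ and $\gamma'+\sigma$ are both roots. Linked roots clash, by \eqref{three}. The next lemma uses passage to leading terms, a device that goes back to Malcev.

\begin{lem}\label{degen}
Each $\gamma\in\Gamma(J)$ generates an Abelian ideal. If $\gamma,\gamma'\in\Gamma(J)$ clash, then there is $c\in K^*$ such that $g_{\gamma'}=cg_\gamma$ for all $g\in H$, and $x=e_\gamma+ce_{\gamma'}$ generates an Abelian ideal of $\ut_K$.
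\end{lem}
\begin{proof}
Let $\Gamma'\subset\Gamma(J)$ have one or two elements. With $w$ as in (A), the functions $\gamma-\delta$, $\gamma\in\Gamma'$, form a proper subset of $w^{-1}\HP$. Take a generic point $h$ of the face of $w^{-1}{\cdot}\ca$ on which they vanish. Any affine root vanishing at $h$ is an integral combination of them with coefficients of one sign. Hence $h$ is strictly dominant, and $(\nu,h)>1$ for $\nu\in J\setminus\Gamma'$.

Filter $U$ by giving $U_\nu$ the degree $(\nu,h)$. By Chevalley's commutator formula, the associated graded Lie ring is $\ut_K$. The $K$-span of $\operatorname{gr}H$ is an Abelian ideal, and it contains $\sum_{\gamma\in\Gamma'}g_\gamma e_\gamma$ for all $g\in H$. For $\Gamma'=\{\gamma\}$ this gives the first claim. For a clashing pair, these vectors cannot span $Ke_\gamma+Ke_{\gamma'}$, and neither coordinate vanishes on $H$. This gives the second.
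\end{proof}

\begin{lem}\label{pairs}
Suppose that $\gamma,\gamma'\in\Gamma(J)$ clash.

{\rm(i)} If they are not linked, then $\gamma+\gamma'=\theta$, and no other pair in $\langle\gamma,\gamma'\rangle$ adds up to a root.

{\rm(ii)} If $\operatorname{char}K\ne2$, then they are not linked.
\end{lem}
\begin{proof}
(i) The ideal generated by $x$ contains $e_\nu$ for every $\nu\in\langle\gamma,\gamma'\rangle$ other than $\gamma,\gamma'$. So $\{\gamma,\gamma'\}$ is the only pair whose sum is a root. By the Jacobi identity $[e_\gamma,e_{\gamma'}]$ is central in $\ut_K$, whence $\gamma+\gamma'=\theta$.

(ii) Suppose they are linked by $\sigma$, so that $\xi=\gamma+\gamma'+\sigma$ is a root. If $\gamma+\gamma'\notin\Delta$, the component of weight $\xi$ in $[x,[x,e_\sigma]]$ is $2c[e_\gamma,[e_{\gamma'},e_\sigma]]\ne0$, a contradiction. Hence $\gamma+\gamma'\in\Delta$, and $(\gamma,\gamma')<0$ since $\gamma-\gamma'\notin\Delta$. Three positive roots cannot be pairwise obtuse, since the corresponding unit vectors would have sum zero. So we may assume $(\gamma,\sigma)\ge0$. Then $\gamma$ is short and $\gamma+\sigma$ is long.

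If $\beta$ is long, $\nu$ is short and $\beta+\nu\in\Delta$, then $\beta+2\nu\in\Delta$; for positive $\beta,\nu$ it follows that $\langle\nu\rangle$ is not Abelian. Take $(\beta,\nu)=(\gamma',\gamma)$ if $\gamma'$ is long, and $(\gamma+\sigma,\gamma')$ otherwise. This contradicts Lemma~\ref{degen}.
\end{proof}

\subs{Stars}\label{stars}
A \emph{star} is a subdiagram $S\subset\Pi_l$ consisting of a centre $\beta$ and $k\ge1$ adjacent leaves $\ap^{1},\dots,\ap^{k}$. Its type is $\GR A2$ (an \emph{edge}; the choice of centre will not matter), $\GR A3$ or $\GR D4$. Let $\mu=\mu_S$ be the sum of its nodes. Delete $S$ and its neighbours from $\HP$, and let $C_S$ be the component of $\ap_0$ in what is left; $C_S$ is empty if $\ap_0$ was deleted. The elements $u$ of (D) are the minimal coset representatives for the Weyl group of $C_S$ modulo that of $C_S\setminus\{\ap_0\}$. They fix $S$ pointwise. Set
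\[
 P_S(t)=\sum_u t^{\#\{\text{descents of }u\}},\qquad R_k(t)=\sum_{S\text{ has $k$ leaves}}P_S(t).
\]

Let $I\in\Ab_\mu$ and $w=w_I=uw_\mu$. By (D), $w^{-1}\ap^i$ is independent of $I$ and has level $(\ap^i,\mu^\vee)=1$. Write it as $\delta-\nu_i$, and put $\eta_i=\theta-\nu_i$. Then $w(\delta-\eta_i)=\mu-\ap^i$. Multiplying $w$ by reflections in leaves adds the corresponding $\nu_i$ to $I$. Using all leaves but $\ap^i$, and then $s_\beta$, we obtain the Abelian ideal $I\cup\{\nu_j\mid j\ne i\}\cup\{\eta_i\}$, whose rootlet is $\ap^i$. Hence
\[
 J(S,I)=I\cup\{\nu_1,\dots,\nu_k,\eta_1,\dots,\eta_k\}
\]
is an ideal. The $\eta_i$ are pairwise orthogonal, so the only pairs in $J(S,I)$ adding up to a root are the $\{\nu_i,\eta_i\}$. In particular, $J(S,I)$ determines $I$ and $S$.

By (A), the generator attached to a descent $\ap$ remains a generator after an extension by $s_{\ap'}$ exactly when $\ap\perp\ap'$. The descents of $w_\mu$ take the value $-1$ at $\mu^\vee$, so none is orthogonal to $\mu$. Hence the descents of $w$ orthogonal to $S$ are those of $u$, and
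\begin{equation}\label{PS}
 \sum_{I\in\Ab_\mu}t^{\#(I\cap\Gamma(J(S,I)))}=P_S(t).
\end{equation}

\begin{lem}\label{edge}
Let an ideal $J$ have generators $\gamma,\gamma'$ with $\gamma+\gamma'=\theta$, and suppose no other pair in $J$ adds up to a root. Then $J=J(S,I)$ for an edge $S$.
\end{lem}
\begin{proof}
Put $I=J\setminus\{\gamma,\gamma'\}$. Both $I\cup\{\gamma\}$ and $I\cup\{\gamma'\}$ are Abelian ideals, so $w_I(\delta-\gamma)$ and $w_I(\delta-\gamma')$ lie in $\HP$. Their sum is $\tau(I)\in\Delta^+_l$. Hence they are adjacent nodes of $\Pi_l$.
\end{proof}

\subs{A reduction}\label{red}
Let $J=I\sqcup F$ and $I$ be ideals with $(I+J)\cap\Delta=\varnothing$ and $(F+F)\cap\Delta\subset I$. Put $j=\#(I\cap\Gamma(J))$. Then
\[
 U_J/U_{I\setminus\Gamma(J)}=K^j\oplus K^F ,
\]
where $U$ acts trivially on $K^j$ and preserves $K^F$. By Lemma~\ref{core}, the normal subgroups $H$ with $J(H)=J$ correspond to the $U$-stable subgroups of this sum on which no coordinate from $\Gamma(J)$ vanishes. Since $U_I$ is central in $U_J$, commutativity of $H$ depends only on its projection $\overline H\subset K^F$.

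For a polynomial $R=\sum r_jt^j$, write $R[f]=\sum r_jf_{j+1}$.

\begin{thm}\label{odd}
The number of Abelian normal subgroups $H\subset U$ such that $J(H)$ has no linked generators is
\[
 \mathcal N=2^n\sum_{E\subset\HP\ \mathrm{admissible}}4^{-\#E}\,b_{\#E}\ +\ (q-1)R_1[f].
\]
If $q$ is odd, and prime to $3$ for $\GR G2$, then $\mathcal N$ is the number of all Abelian normal subgroups.
\end{thm}
\begin{proof}
If $J$ is Abelian, then $H=H(J,L)$ by Lemma~\ref{core}. These subgroups give the first term, by Proposition~\ref{moments}.

Otherwise, by Lemmas~\ref{degen} and \ref{pairs}(i), any pair in $J$ adding up to a root is a pair of generators with sum $\theta$. By linear independence there is only one. Thus $J=J(S,I)$ for an edge $S$. In (\ref{red}), $U$ acts trivially on $K^F=K^2$, and the commutator is the determinant up to sign. So $H$ is Abelian exactly when $\overline H$ spans a line. There are $q-1$ lines other than the axes, and each gives $f_{j+1}$ subgroups. Now use \eqref{PS}. The last assertion is Lemma~\ref{pairs}(ii).
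\end{proof}

The proofs of Theorems~\ref{long} and \ref{odd} apply equally to ideals of the Lie algebra $\ut_K$, with subspaces in place of additive subgroups. The counts are then polynomials in $q$, with values $d^a$ and $2^n$ at $q=1$.

\begin{rem}
For $\GR G2$ in characteristic $3$, there are $1+4f_1+4f_2$ Abelian normal subgroups. Indeed, let $\ap$ be the short and $\beta$ the long simple root. By the commutator formula,
\[
 A=U_{\ap+\beta}U_{2\ap+\beta}\times U_{3\ap+\beta}U_{3\ap+2\beta}
\]
is Abelian and normal. The group $U_\ap$ acts by transvections on the first factor and trivially on the second; for $U_\beta$ it is the other way round. If $g_\ap\ne0$, then $[g,x_\beta(1)]$ has a non-zero coordinate at $\ap+\beta$. If $g_\ap=0\ne g_\beta$, then $[g,x_\ap(1)]$ has a non-zero coordinate at $3\ap+\beta$. In either case this commutator does not commute with $g$, so $H\subset A$. A subgroup of $A$ is normal exactly when, in each factor, it contains the second root subgroup whenever its coordinate at the first is non-zero. Sorting by the leading roots in the two factors gives the formula.
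\end{rem}

\section{Characteristic two}

In this section there is one root length, $(\theta,\theta)=2$, and $\operatorname{char}K=2$. All non-zero structure constants equal $1$ in $K$, so Section~\ref{edges} applies. It remains to treat linked generators.

Let $I\ne\varnothing$ be an Abelian ideal and $w=w_I$. A \emph{fork of depth $r\ge2$ over $I$} is a subdiagram of $\HP$ of type $\GR D{r+1}$ (with $\GR D3=\GR A3$), formed by a chain $\beta_1,\dots,\beta_{r-1}$ and two nodes $\ap,\ap'$ joined to $\beta_1$, such that $\tau(I)=\ap+\beta_1+\ap'$ and all $w^{-1}\beta_i$ have level $0$. For $1\le i\le r$, define $\gamma_i,\gamma_i'$ by
\[
 w(\delta-\gamma_i)=\ap'+\beta_1+\dots+\beta_{i-1},\qquad
 w(\delta-\gamma'_i)=\ap+\beta_1+\dots+\beta_{i-1}.
\]
The element $s_{\beta_{i-1}}\cdots s_{\beta_1}s_{\ap'}w$ is minuscule, with ideal $I\cup\{\gamma_1,\dots,\gamma_i\}$, and likewise for the $\gamma'_i$. We call $J=I\cup\{\gamma_i,\gamma'_i\mid i\le r\}$ the \emph{ideal of the fork}. The sums of two of its elements that are roots are the $\gamma_i+\gamma'_k=\gamma_k+\gamma'_i$ with $i<k$, and these lie in $I$. In particular, $J$ determines $I$ and the fork. As in (\ref{stars}), $j=\#(I\cap\Gamma(J))$ is the number of descents of $w$ orthogonal to the fork. For $r=2$ we recover $J(S,I)$ with $S$ of type $\GR A3$.

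\begin{lem}\label{fork}
Let $\gamma,\gamma'$ be linked generators of $J(H)$, where $H$ is Abelian and normal. Then $\langle\gamma,\gamma'\rangle$ is the ideal of a fork, with $\gamma=\gamma_r$ and $\gamma'=\gamma'_r$.
\end{lem}
\begin{proof}
Let $\ah$ be the Abelian ideal of $\ut_K$ generated by $x=e_\gamma+ce_{\gamma'}$, and let $\sigma$ link the two roots. Then $\xi=\gamma+\gamma'+\sigma$ is a root, whence $(\gamma,\gamma')=0$. No other simple root $\sigma'$ links them, since $(\xi,\sigma')\le-2$ is impossible.

Suppose $\xi\ne\theta$, and choose $\sigma'\in\Pi$ with $(\xi,\sigma')=-1$. As $(\xi,\sigma)=0$, we have $\sigma'\ne\sigma$. If $(\gamma,\sigma')=-1$, then $[e_{\sigma'},x]=e_{\gamma+\sigma'}$ does not commute with $[e_\sigma,x]=e_{\gamma+\sigma}+ce_{\gamma'+\sigma}$. The same holds for $\gamma'$. Therefore $(\gamma,\sigma')=(\gamma',\sigma')=0$ and $(\sigma,\sigma')=-1$. So $\sigma'$ links $\gamma+\sigma$ and $\gamma'+\sigma$, and we can repeat the argument with $[e_\sigma,x]$.

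We obtain $\gamma=\gamma_r\prec\dots\prec\gamma_1$ and $\gamma'=\gamma'_r\prec\dots\prec\gamma'_1$, with
\[
 \gamma_i-\gamma_{i+1}=\gamma'_i-\gamma'_{i+1}=\sigma_i\in\Pi,\qquad\gamma_1+\gamma'_2=\theta .
\]
Consecutive $\sigma_i$ are adjacent. Also $\sigma_i\ne\sigma_{i+2}$, because only the first is orthogonal to $\gamma_{i+2}$. Hence the $\sigma_i$ form a chain, all $\gamma_i-\gamma_k$ $(i\ne k)$ are roots, and $\delta-\gamma_1,\delta-\gamma_1',\sigma_1,\dots,\sigma_{r-1}$ have the diagram $\GR D{r+1}$.

Let $I=\{\nu\mid e_\nu\in\ah\}$. The roots $\gamma_1,\gamma_1'$ are not linked, as their sum exceeds $\theta$. So $\ah$ is spanned by the $e_\nu$, $\nu\in I$, and the $e_{\gamma_i}+ce_{\gamma'_i}$. Since $\ah$ is Abelian, $I$ contains neither $\gamma_1$ nor $\gamma'_1$, and no root of $I$ can be added to a root of $\langle\gamma,\gamma'\rangle$. Together with Lemma~\ref{degen}, this gives:
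\begin{equation}\label{star}
 \text{$I\sqcup\{\gamma_1,\dots,\gamma_i\}$ and $I\sqcup\{\gamma'_1,\dots,\gamma'_i\}$ are Abelian ideals for $0\le i\le r$.}
\end{equation}
For any $I$ satisfying \eqref{star}, the roots $\ap'=w_I(\delta-\gamma_1)$ and $\ap=w_I(\delta-\gamma'_1)$ are simple. By induction, so is
$\beta_i:=w_I\sigma_i=s_{\beta_{i-1}}\cdots s_{\beta_1}s_{\ap'}w_I(\delta-\gamma_{i+1})$.
Finally, $\gamma_1+\gamma_2'=\theta$ gives $\tau(I)=\ap+\beta_1+\ap'$. Thus we have a fork over $I$.
\end{proof}

Let $R'(t)=\sum t^j$, the sum over all $I$ and all forks of depth $\ge3$ over $I$.

\begin{lem}\label{deep}
In a fork of depth $\ge3$, the node $\beta_2$ lies on the path from $\beta_1$ to $\ap_0$. We have $R'=0$ for $\GR An$, $R'=1$ for $\GR En$, $R'=3$ for $\GR D4$, and $R'=1+\sum_j\binom{n-3}{2j+1}t^j$ for $\GR Dn$, $n\ge5$.
\end{lem}
\begin{proof}
The node $\beta_1$ is a branch node of $\HP$, which excludes type $\mathbf A$. Let $S=\{\ap,\beta_1,\ap'\}$ and $w=uw_\mu$. By (D), $w_\mu^{-1}\beta_2$ has level $0$ if $\beta_2=\ap_0$, and level $-1$ otherwise. In the second case $u$ must move $\beta_2$, so $\beta_2$ is adjacent to $C_S$. This proves the first claim.

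If $\beta_2=\ap_0$, then $u=1$, $r=3$ and $j=0$. There are three such forks for $\GR D4$, one for $\GR Dn$ with $n\ge5$, and none for $\GR En$. Now let $\beta_2\ne\ap_0$.

For $\GR En$, $C_S$ is the rest of the arm ending at $\ap_0$. Only the longest $u$ moves $\beta_2$, and it does give level $0$. The next node of the arm is its only descent, so $r=3$ and $j=0$.

For $\GR Dn$, the leaves are $\esi_{n-1}\pm\esi_n$. The chains $\esi_i\pm\esi_n$ give forks by \eqref{star}. Their leaves are exchanged by $\esi_n\mapsto-\esi_n$, so their star is $S$. For any fork with this star, $\gamma_i-\gamma_i'=w^{-1}(\ap-\ap')=\pm2\esi_n$, and hence $\{\gamma_i,\gamma'_i\}=\{\esi_i\pm\esi_n\}$. So the ideals in question are generated by $\esi_r\pm\esi_n$ and an antichain of $j$ roots $\esi_i+\esi_k$ with $r<i<k<n$. Their number is $\sum_{r=3}^{n-1}\binom{n-1-r}{2j}=\binom{n-3}{2j+1}$.
\end{proof}

\begin{prop}\label{shapes}
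Let $H$ be Abelian and normal, and suppose $J=J(H)$ has linked generators. Then one of the following holds:

{\rm(a)} $J=J(S,I)$ for a star $S$ with $k=2$ or $3$ leaves;

{\rm(b)} $J$ is the ideal of a fork of depth $\ge3$;

{\rm(c)} $\Delta$ is of type $\GR D4$ and $J$ is generated by the three end nodes of\/ $\Pi$.
\end{prop}
\begin{proof}
For a generator $\gamma$, let $T_\gamma\subset\Pi$ be the support of $\tau(\langle\gamma\rangle)$. It is a subtree, and by (C) it consists of the $\ap$ with $\gamma\in I(\ap)$. So two generators clash exactly when their subtrees are disjoint. If they clash without being linked, the subtrees are at distance $1$, by Lemmas~\ref{pairs}(i) and \ref{edge}. If they are linked, use the notation of Lemma~\ref{fork}. The ideal $I\cup\{\gamma_1,\dots,\gamma_r\}$ has rootlet $\ap$, so $\ap\in T_\gamma$. The ideal $I\cup\{\gamma_1,\gamma_1'\}$ has rootlet $\beta_1$, and $\gamma_2+\gamma'_1=\theta$, so $\beta_1\notin T_\gamma$. The same applies to $\gamma'$. Thus the subtrees are at distance $2$, joined by the path $\ap,\beta_1,\ap'$.

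Fix a linked pair, put $\beta=\beta_1$, and call a generator $\gamma$ \emph{outer} if $\beta\notin T_\gamma$. Two outer generators whose subtrees lie in different components of $\Pi\setminus\{\beta\}$ must be linked, with middle node $\beta$. At least two components occur. So the subtree of each outer generator contains a neighbour of $\beta$. These neighbours are distinct, because $\gamma-\gamma'=w^{-1}(\ap-\ap')$ depends only on $\ap,\beta,\ap'$. With $\beta$ they form a star $S$ having two or three leaves.

Let $\zeta$ be a generator which is not outer. If $T_\zeta$ missed the leaf belonging to an outer generator $\gamma=\gamma_r$, the two subtrees would be at distance $1$, so $\zeta=\theta-\gamma_r$. But $(\gamma_r,\theta)=0$ if $r\ge3$, while $\theta-\gamma_2=\gamma'_1$ is not a generator. Hence $T_\zeta\supset S$ and $\zeta\in I(\mu_S)$. The ideal $I^*=J\cap I(\mu_S)$ contains $I\cap I(\mu_S)$, so its rootlet is $\mu_S$, by (C).

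If there are two leaves, then $J=I^*\sqcup\{\gamma_i,\gamma'_i\}$. The sets $I^*\cup\{\gamma_i\}$ and $I^*\cup\{\gamma'_i\}$ lie in $I(\ap)$ and $I(\ap')$. So $I^*$ satisfies \eqref{star}, and (a) or (b) holds.

Let there be three leaves. A linked pair has depth $\ge3$ exactly when its roots are orthogonal to $\theta$, so this happens for all three pairs or for none. In the first case, Lemma~\ref{deep} shows that $\beta$ has a fourth neighbour in $\HP$. Then $\Delta$ is $\GR D4$, the outer generators are the end nodes, and $\beta\notin J$ by Lemma~\ref{degen}. This is (c). In the second case, the outer generators are the roots $\eta_i$ of the substars with two leaves. These are also the $\eta_i$ of $S$, as one sees on multiplying $w_{I^*}$ by the reflection in the third leaf. Hence $J=J(S,I^*)$.
\end{proof}

\begin{thm}\label{even}
Let $\Delta$ have one root length and let $q$ be even. The number of Abelian normal subgroups of $U$ is
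\[
 \mathcal N+q(q-1)R_2[f]+q(q-1)^2R_3[f]+(q-1)R'[f]+\epsilon ,
\]
where $\epsilon=1$ for $\GR D4$ over $\FF_2$, and $\epsilon=0$ otherwise.
\end{thm}
\begin{proof}
In view of Theorem~\ref{odd}, we must count the subgroups in the three cases of Proposition~\ref{shapes}. In the first two we use (\ref{red}).

(a) Write elements of $K^F$ as $(y,z)\in K^k\oplus K^k$, with $y_i$ and $z_i$ the coordinates at $\eta_i$ and $\nu_i$. The commutator is $y{\cdot}z'+y'{\cdot}z$. The positive roots that are differences of elements of $F$ are the $\nu_m-\eta_i=\nu_i-\eta_m$, $i\ne m$. The corresponding root element adds $ty_i$ to $z_m$ and $ty_m$ to $z_i$. For $y\ne0$, these increments generate $y^\perp$.

Choose an element of $\overline H$ with $y=v\ne0$. Then $\overline H\supset0\oplus v^\perp$, and commutativity forces $y\in Kv$ throughout $\overline H$. Hence all $v_i\ne0$. Commutativity now says precisely that, for some $\lambda\in K$,
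\[
 \overline H\subset P=\{(tv,z)\mid v{\cdot}z=\lambda t\}.
\]
The space $P$ is the span of $\overline H$, and there are $q(q-1)^{k-1}$ choices for it. For each choice, the subgroups $H$ correspond to the full subgroups of $K^j\oplus P/(0\oplus v^\perp)=K^{j+1}$. By \eqref{PS}, we get the terms with $R_2$ and $R_3$.

(b) Write elements of $K^F$ as $(v_1,\dots,v_r)$, where $v_i\in K^2$ holds the coordinates at $\gamma_i,\gamma'_i$. The group $U$ acts by adding multiples of $v_k$ to $v_i$ for $i<k$. Two elements commute exactly when $\det(v_i,v'_k)+\det(v_k,v'_i)=0$ for all $i<k$. Choose an element of $\overline H$ with $v_r\ne0$, and put $\ell=Kv_r$. Then $\overline H\supset\ell^{\,r-1}\oplus0$. As $r\ge3$, commutativity is equivalent to $\overline H\subset\ell^{\,r}$. The line $\ell$ is not an axis, so there are $(q-1)f_{j+1}$ subgroups.

(c) Let $\ap^1,\ap^2,\ap^3$ be the end nodes, $\beta$ the central node, and $X=U_{\langle\beta\rangle}$. Identify $X/U_\theta$ with the ring $\cR=K[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$ so that $e_\beta$ corresponds to $1$ and $x_{\ap^i}(t)$ acts as $1+ty_i$. The commutator form $\omega(v,v')$ is the coefficient of $y_1y_2y_3$ in $vv'$.

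By Lemma~\ref{degen}, the coordinates at the $\ap^i$ are proportional on $H$. After a diagonal automorphism, $H$ contains $g=x_{\ap^1}(1)x_{\ap^2}(1)x_{\ap^3}(1)\,m$, where $m\in X$ has image $v\in\cR$. This element acts on $\cR$ as $1+\pi=\prod(1+y_i)$. The subspace $\pi\cR=\ker\pi$ is maximal isotropic. Its preimage $Y\subset X$ is generated by $U_\theta$ and $[g,X]$, and $U_\theta\subset H$ by Lemma~\ref{core}. So $H\cap X=Y$.

Let $x\in X$ have image $z$, with constant term $z_0$, and put $c=g^{-1}g^x$. Then $g$ commutes with $c$ exactly when $(g^2)^x=g^2c^2$. Now $g^2\in X$ has image $\pi v$, and $c^2=x_\theta(\omega(\pi z,z))=x_\theta(z_0^2)$. Thus $g$ centralises $Y$ if and only if $\omega(\pi v,z)=z_0^2$ for all $z$. This means that $K=\FF_2$ and $\pi v=y_1y_2y_3$, i.e., $v\equiv y_1y_2\pmod{\pi\cR}$. So $H$, which is then generated by $g$ and $Y$, is unique. Conversely, this group is Abelian, and it is normal because $y_iv\in\pi\cR$ for all $i$.
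\end{proof}

The exceptional behaviour of $\GR D4$ over $\FF_2$ is known from the work of Parker and Rowley on extremal subgroups; see \cite{LS}.

\begin{exs}
If $C_S$ is a chain with $r-1$ and $s-1$ nodes on the two sides of $\ap_0$, then $P_S=\sum_j\binom rj\binom sjt^j$. If it is $\GR Dm$ with $\ap_0$ a spin node, then $P_S=\sum_j\binom m{2j}t^j$. This gives the following table, in which the classical rows show the coefficient of $t^j$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c||c|c|c}
 & $R_1$ & $R_2$ & $R_3$\\ \hline
$\GR An$ $(n\ge2)$ & $\binom{n-1}{2j+1}$ & $\binom{n-2}{2j+1}$ & $0$\\
$\GR Bn$ & $\binom{n-2}{2j+1}$ & -- & --\\
$\GR Dn$ & $\binom{n-2}{2j+1}+\binom{n-3}{2j}$ & $\binom{n-2}{2j+1}+\binom{n-4}{2j}$ & $\binom{n-4}{2j}$\\
$\GR E6$ & $5+6t$ & $5+3t$ & $1$\\
$\GR E7$ & $6+13t$ & $6+9t$ & $1+t$\\
$\GR E8$ & $7+19t$ & $7+17t$ & $1+3t$
\end{tabular}
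\end{center}
Also $R_1=1$ for $\GR F4$, and $R_1=0$ for $\GR A1,\GR Cn,\GR G2$. Now let $q=p$ be prime.

1. For $\GR A3$ there are $3p+5$ Abelian normal subgroups if $p$ is odd, and $13$ if $p=2$.

2. For $\GR E8$ there are $1,9,28,36,17$ admissible sets with $0,\dots,4$ nodes. The number of Abelian normal subgroups is $17p^4+51p^3+103p^2+47p+38$ if $p$ is odd, and $1321$ if $p=2$.
\end{exs}

\section{Graded Lie algebras and little adjoint representations}\label{graded}

Let $\LL$ be a complex symmetrisable Kac--Moody algebra; $\HP$ and $\HW$ now denote its simple roots and Weyl group. Grade $\LL$ by giving the simple roots non-negative integer degrees, those of degree $0$ forming a diagram of finite type. Let $\be_0$ be the standard Borel subalgebra of $\LL_0$, and put $\ut_0=[\be_0,\be_0]$ and $\VV=\LL_{-1}$. The degree one component of any $\ZZ$- or $\ZZ_m$-grading of a simple Lie algebra arises as such a $\VV$ \cite[Ch.\,8]{Kac}.

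Let $\MM$ be the set of $w\in\HW$ such that all roots in $N(w)$ have degree $1$. For $w\in\MM$, put
\[
 \ah_w=\bigoplus_{\beta\in N(w)}\LL_{-\beta},\qquad\HP(w)=\{\ap\in\HP\mid\deg w^{-1}\ap=1\}.
\]
For $E\subset\HP(w)$, we identify $\bigoplus_{\ap\in E}\LL_{-w^{-1}\ap}$ with $\CC^E$.

\begin{thm}\label{KM}
The $\ut_0$-stable commutative subspaces of\/ $\VV$ are precisely the sums $\ah_w\oplus L$, where $w\in\MM$, $E\subset\HP(w)$, and $L\subset\CC^E$ is a full subspace which contains no coordinate axis and on which the coordinates of any two adjacent nodes are proportional. The triple $(w,E,L)$ is unique.
\end{thm}
\begin{proof}
We use Lie algebra homology, as Kostant \cite{Ko1} and the authors of \cite{CMP} do for Borel-stable subspaces. By the theorem of Garland and Lepowsky \cite{GL}, $H_k(\LL_{<0})$ is the direct sum of the simple $\LL_0$-modules with highest weights $-\sum_{\beta\in N(w)}\beta$, where $w$ has length $k$ and $N(w)$ lies in positive degrees. Each of these weights has multiplicity one in $\bigwedge\LL_{<0}$.

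The part of $H_k$ of degree $-k$ is the kernel of the boundary map $\bigwedge^k\VV\to\LL_{-2}\otimes\bigwedge^{k-2}\VV$. Hence the $\ut_0$-invariants in this kernel are spanned by the Pl\"ucker vectors of the $k$-dimensional spaces $\ah_w$. A subspace is commutative exactly when its Pl\"ucker vector is in the kernel, and is $\ut_0$-stable exactly when this vector is invariant.

Fix a basis of $\VV$ consisting of root vectors. The \emph{bases} of a subspace $\ah$ are the coordinate subspaces onto which it projects isomorphically; they index its non-zero Pl\"ucker coordinates. We have shown that
\begin{equation}\label{pl}
 \text{$\ah$ is commutative and $\ut_0$-stable}\iff\text{every base of $\ah$ is some $\ah_w$, $w\in\MM$.}
\end{equation}
In particular, an intersection of spaces $\ah_w$ is again of this form.

Any subspace is uniquely a sum $\ah=\mathfrak c\oplus L$, where $\mathfrak c$ is a coordinate subspace and $L$ is a full subspace without axes in the span of a set $F$ of other basis vectors. For $e'\in F$, the coordinates other than that of $e'$ span $L^*$. So for distinct $e,e'\in F$, some base of $L$ contains $e$ and omits $e'$. Thus $\mathfrak c$ and all $\mathfrak c\oplus\CC e$ are intersections of bases of $\ah$. If $\ah$ satisfies \eqref{pl}, it follows that $\mathfrak c=\ah_w$ and $\mathfrak c\oplus\CC e=\ah_{s_\ap w}$ with $\ap\in\HP(w)$. Hence $F$ corresponds to a subset $E\subset\HP(w)$.

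Finally, let $E'\subset\HP(w)$. If its nodes are pairwise non-adjacent, then $\ah_w\oplus\CC^{E'}=\ah_{w'}$ with $w'=\prod_{\ap\in E'}s_\ap\cdot w$. Otherwise $\CC^{E'}$ is not commutative. So \eqref{pl} holds for $\ah_w\oplus L$ exactly when no base of $L$ contains two adjacent nodes. This is the proportionality condition.
\end{proof}

The $\be_0$-stable subspaces are those with $E=\varnothing$. If $E$ has $i$ isolated nodes and $k$ larger components, then the variety of subspaces $L$ is defined over $\ZZ$ and has
\[
 (p-1)^{\#E-i-k}\sum_s\binom ks b_{i+s}
\]
points over $\FF_p$. For a general grading the total is thus a finite sum over the pairs $(w,E)$; we do not claim a closed form for it. For little adjoint modules a closed form follows from the next result and Theorem~\ref{long}.

Let $d>1$ and let $\g^\vee\supset\be^\vee\supset\ut^\vee$ correspond to the dual root system. The little adjoint module $\VV(\theta^\vee)$ of $\g^\vee$ is the degree one component of a $\ZZ_d$-graded simple Lie algebra. Its non-zero weights are the $\gamma^\vee$, $\gamma\in\Delta_l$. Choose weight vectors $v_{\gamma^\vee}$.

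\begin{cor}
The linear map $e_\gamma\mapsto v_{\gamma^\vee}$ $(\gamma\in\Delta^+_l)$ induces a bijection between the Abelian ideals of\/ $\ut$ lying in the span of the long root vectors and the $\ut^\vee$-stable commutative subspaces of\/ $\VV(\theta^\vee)$.
\end{cor}
\begin{proof}
For Borel-stable subspaces this is \cite[Sect.\,3]{P2}. The map takes bases to bases, so the general case follows from \eqref{pl}, applied to $\g$ and to $\VV(\theta^\vee)$.
\end{proof}

\end{document}
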